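\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Large subsets of 4-AP free sets]{Sharp bounds and supersaturation for large subsets of four-term progression free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohoata and Roche-Newton constructed sets $A\subset\F_q^n$ without four-term progressions in which every subset of size $|A|^{1-c}$ contains a three-term progression. We find the threshold for their construction up to a constant factor, in terms of the size of the largest cap sets. This removes the power loss from their bound, and improves the exponent whenever $q$ is not prime. For prime $q$ we do not improve the numerical exponent. The result comes from a random Szemer\'edi theorem which is sharp up to constant factors, for all lengths and throughout the range of densities.

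We also construct four-term progression free sets in which every subset of size $|A|^{1-c}$ contains at least $|A|^{5/3-\epsilon}$ three-term progressions, where $c=c(\epsilon,q)>0$. The earlier sets contain only $O(|A|^{3/2})$ in total. The exponent $5/3$ can be replaced by one tending to $2$ with the characteristic, and an integer analogue holds with exponent $2$.
\end{abstract}

\maketitle

\section{Introduction}

By a $k$-AP in an abelian group we mean a set $\{x,x+d,\dots,x+(k-1)d\}$ of $k$ distinct elements. For a finite set $A$, let $T_k(A)$ be the number of $k$-APs in $A$, and let $f_k(A)$ be the maximum size of a $k$-AP free subset of $A$. Write $[N]=\{1,\dots,N\}$ and $r_k(N)=f_k([N])$. Szemer\'edi \cite{S} proved that $r_k(N)=o(N)$, and Behrend \cite{Be} that $r_k(N)\ge N^{1-o(1)}$. Refining the work of Kelley and Meka \cite{KM}, Raghavan \cite{Ra} has shown that
\begin{equation}\label{r3}
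r_3(N)\le N\exp\big(-(\log N)^{1/6-o(1)}\big).
\end{equation}

Over finite fields one can save a power. Ellenberg and Gijswijt \cite{EG}, building on Croot, Lev and Pach \cite{CLP}, proved that
\begin{equation}\label{EG}
f_3(\F_q^n)\le q^{n(1-c_q)},\qquad\text{where}\quad q^{1-c_q}=\inf_{0<y<1}\frac{1+y+\dots+y^{q-1}}{y^{(q-1)/3}}.
\end{equation}

How small can $f_3(A)$ be if $A$ is required to be 4-AP free? Let $q$ be a power of a prime $p\ge5$. Pohoata and Roche-Newton \cite{PR} showed that for every $\beta>0$ and all large $n$ there is a 4-AP free set $A\subset\F_q^n$, of size about $q^{2n/3}$, with
\begin{equation}\label{PR}
f_3(A)\le |A|^{1-c_q/2+\beta}.
\end{equation}
In their notation $C_q=1+1/c_q$, so that $c_q/2=1/(2(C_q-1))$. Theorem 1.1 of the arXiv version of \cite{PR} is printed with the slightly larger saving $1/(2(C_q-2))$. This appears to be a slip: in the last lines of the proof, $C_q-1$ becomes $C_q-2$ within a display. We return to this point in Section \ref{sec:conc}.

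To state our results, we define the extremal density at scale $D\ge1$. In characteristic $p\ge k$ and in the integers, respectively, put
\[
\delta_k(D)=\frac{f_k(\F_p^j)}{p^j}\quad(p^j\le D<p^{j+1}),
\qquad\qquad
\delta_k(D)=\frac{r_k(\lfloor D\rfloor)}{\lfloor D\rfloor}.
\]
The context will show which is meant. Our first result sharpens \eqref{PR}.

\begin{theorem}\label{thm:main}
Let $q$ be a power of a prime $p\ge5$. For all large $n$ there is a 4-AP free set $A\subset\F_q^n$ with $|A|\approx q^{2n/3}$ and
\[
f_3(A)\approx|A|\,\delta_3\big(|A|^{1/2}\big).
\]
In particular,
\[
f_3(A)\ll\frac{|A|^{1-c_p/2}}{\sqrt{\log|A|}}.
\]
The implied constants depend only on $p$.
\end{theorem}

Thus the loss $|A|^\beta$ is replaced by a logarithmic gain, and any improvement of \eqref{EG} carries over with only a constant loss. The exponent also depends only on the characteristic, for the simple reason that we work over the prime field. It is known that $q^{-c_q}$ decreases to $0.8414\ldots$ (see \cite{BCC}), which gives $0.113<c_q\log q<0.173$ for $q\ge5$. So if $q=p^a$ with $a\ge2$, the saving $c_p/2$ exceeds even the printed saving of \cite{PR} by a factor of at least $0.6a$. For example, the exponent is below $0.965$ for every power of $5$.

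The set in Theorem \ref{thm:main} is the one used in \cite{PR}: a random set with a point deleted from each 4-AP. The new ingredient is the following estimate for random sets.

\begin{theorem}\label{thm:random}
Let $k\ge3$, and let $V$ be either $[N]$ or a vector space of size $N$ in characteristic $p\ge k$. Let $B$ contain each element of $V$ independently with probability $\rho$, where $N^{-1/(k-1)}\le\rho\le1$, and put
\[
s=\rho N\,\delta_k(\rho^{k-1}N).
\]
Then $f_k(B)\approx s$ with probability $1-o_{N\to\infty}(1)$. The upper bound fails with probability at most $e^{-s}$.
\end{theorem}

That $f_k(B)=o(|B|)$ when $\rho^{k-1}N\to\infty$ is the random Szemer\'edi theorem of Kohayakawa, \L uczak and R\"odl \cite{KLR} (for $k=3$), Conlon and Gowers \cite{CG}, and Schacht \cite{Sch}. The closest quantitative result is \cite[Theorem 1.2]{PR}, which gives $f_3(B)\ll\rho N(\rho^2N)^{-c_q}N^{\beta}$ in $\F_q^n$ for any fixed $\beta>0$.

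The sets discussed so far contain only $O(|A|^{3/2})$ three-term progressions. With a different construction, we can force every large subset to contain many more than this. Products of $k$-AP free sets are $k$-AP free, so by Fekete's lemma there are constants $\kappa_p$ and $\lambda_p$ such that
\begin{equation}\label{rates}
p^{j(1-\kappa_p-o(1))}\le f_3(\F_p^j)\le p^{j(1-\kappa_p)},\qquad
p^{j(1-\lambda_p-o(1))}\le f_4(\F_p^j)\le p^{j(1-\lambda_p)}.
\end{equation}
Here $\kappa_p\ge c_p$. Standard examples, recalled in Section \ref{sec:many}, give $\lambda_p\le\min(1/6,\log_p2)$.

\begin{theorem}\label{thm:many}
Let $p\ge5$ be prime, $0<\sigma<1/2$ and $\epsilon>0$. There are arbitrarily large 4-AP free sets $A$ in vector spaces over $\F_p$ such that every $A'\subset A$ with $|A'|\ge|A|^{1-\sigma\kappa_p+\epsilon}$ satisfies
\[
T_3(A')\ge|A'|\,|A|^{\frac{1-2\sigma}{1+3\lambda_p}-\epsilon}.
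\]
\end{theorem}

Taking $\sigma$ close to $1/2$ recovers the exponent in Theorem \ref{thm:main}. Taking $\sigma$ small, the exponent of the number of progressions approaches $1+1/(1+3\lambda_p)$. This is at least $5/3$ for all $p\ge5$, and is $2-O(1/\log p)$ as $p$ grows.

Both results have analogues in the integers, for progressions of any length.

\begin{theorem}\label{thm:int}
For each $k\ge3$ there is a constant $L$ such that the following hold.
\begin{enumerate}
\item[(i)] For all large $M$ there is a $(k+1)$-AP free set $A$ of $M$ integers with $f_k(A)\approx M\delta_k(M^{1/(k-1)})$.
\item[(ii)] For $0<\epsilon<1/(2k)$ there are arbitrarily large $(k+1)$-AP free sets $A\subset\Z$ such that every $A'\subset A$ with $|A'|\ge L\,\delta_k(|A|^\epsilon)|A|$ contains at least $|A|^{2-2k\epsilon}$ $k$-APs.
\end{enumerate}
\end{theorem}

Fox and Pohoata \cite{FP}, answering a question of Erd\H os, showed that a $(k+1)$-AP free set $A\subset\Z$ can contain $|A|^{2-o(1)}$ $k$-APs. Part (ii) says that a nearly quadratic count can survive in all large subsets. For $k=3$, by \eqref{r3}, it applies to subsets of relative density $\exp(-(\log|A|)^{1/6-o(1)})$.

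Sections 2 and 3 collect our tools. Theorems \ref{thm:main}, \ref{thm:random} and \ref{thm:int}(i) are proved in Section 4, and Theorems \ref{thm:many} and \ref{thm:int}(ii) in Section 5. We have not determined the best exponent over all 4-AP free sets. Section 6 shows that the best saving lies between $\kappa_p/2$ and $\kappa_p$, and equals $\kappa_p$ exactly when $\lambda_p=0$.

\subsection*{Asymptotic Notation}
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$, and $X\approx Y$ if $X\ll Y\ll X$. In the proofs, the constant $C$ may depend on $k$ and $p$ but on nothing else. By \emph{the two settings} we mean the two choices of $V$ in Theorem \ref{thm:random}.

\section{The Container Theorem}

The container method is due to Balogh, Morris and Samotij \cite{BMS} and to Saxton and Thomason \cite{ST}. As in \cite{PR}, we apply it repeatedly. To avoid losing logarithms, we use a version in which each container is determined by a small subset of the independent set, called its fingerprint.

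For a hypergraph $H$, let $v(H)$ and $e(H)$ be its numbers of vertices and edges. Let $\Delta_\ell(H)$ be the largest number of edges containing a given set of $\ell$ vertices. The following is contained in \cite[Proposition 3.1]{BMS}.

\begin{theorem}\label{thm:cont}
For all $k$ and $c>0$ there is $\epsilon_0>0$ with the following property. Let $0<\tau<1$, and let $H$ be a $k$-uniform hypergraph with $e(H)>0$ and
\[
\Delta_\ell(H)\le c\,\tau^{\ell-1}\frac{e(H)}{v(H)}\qquad(1\le\ell\le k).
\]
Then every independent set $I$ has a subset $S$ with $|S|\le k\tau v(H)$ and $I\setminus S\subset C_S$. Here $C_S$ is a set of at most $(1-\epsilon_0)v(H)$ vertices which depends only on $H$ and $S$.
\end{theorem}

The idea of running the iteration against the unknown function $r_k$ comes from Balogh, Liu and Sharifzadeh \cite{BLS}. Morris, Ortega and Ru\'e \cite{MOR} proved that $[N]$ has $2^{O(r_k(N))}$ $k$-AP free subsets for every $N$, which is essentially the integer case $\rho=1$ of Lemma \ref{lem:W} below. Summing over fingerprints at all scales follows Morris and Saxton \cite{MS}.

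\section{Supersaturation Results}

We need three properties of $\delta_k$. The first says that it varies slowly. The second is a form of Varnavides' averaging argument \cite{V}. The third is a converse to the second, and abstracts the argument of Green and Wolf \cite{GW} as adapted in \cite[Section 6]{PR}.

\begin{lemma}\label{lem:delta}
In each of the two settings there is a constant $K\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] If $1\le D'\le D$, then $\frac12\delta_k(D)\le\delta_k(D')\le K(D/D')^{1/k}\delta_k(D)$.
\item[(b)] If $1\le D\le N$ and $C\subset V$ has $|C|\ge8\delta_k(D)N$, then $T_k(C)\ge|C|N/(2D)$.
\item[(c)] If $D\ge1$ and $A\subset V$ has $T_k(A)\le D|A|$, then $f_k(A)\gg\delta_k(D)|A|$.
\end{enumerate}
\end{lemma}

\subsection{Supersaturation in $\F_q^n$}
We first prove Lemma \ref{lem:delta} for vector spaces, regarding $V$ as a space over $\F_p$.

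(a) Partitioning into cosets shows that $\delta_k$ is non-increasing. Let $\Nm:\F_{p^{k-1}}\to\F_p$ be the norm, and consider its graph, which has density $1/p$ in $\F_p^k$. If $(x+td,y+te)$ lies on the graph for $k$ values of $t\in\F_p$, then the polynomial $\Nm(x+td)-y-te$, of degree at most $k-1$, vanishes identically. Its coefficient of $t^{k-1}$ is $\Nm(d)$, so $d=0$ and then $e=0$. Hence the graph is $k$-AP free. Taking products with it gives $\delta_k(p^{j+k})\ge\delta_k(p^j)/p$, and (a) follows.

(b) Let $M=p^j\le D<p^{j+1}$, and let $Y$ be a random affine subspace of size $M$. It contains a given point with probability $M/N$, and two given points with probability at most $(M/N)^2$. Deleting a point from each $k$-AP in $C\cap Y$ leaves at most $\delta_k(D)M$ points. Taking expectations,
\begin{equation}\label{avg}
|C|\frac MN-T_k(C)\frac{M^2}{N^2}\le\delta_k(D)M.
\end{equation}
Thus $T_k(C)\ge(N/M)(|C|-\delta_k(D)N)$, which implies (b).

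(c) Choose $M=p^j$ with $2D\le M<2pD$, and let $S$ be a largest $k$-AP free subset of $\F_p^j$. Let $\phi:V\to\F_p^j$ be a uniformly random affine map. Its values at two distinct points are independent and uniform. The set $A\cap\phi^{-1}(S)$ has expected size $\delta_k(M)|A|$. A $k$-AP can lie in it only if $\phi$ sends the whole progression to one point of $S$, which has probability at most $|S|/M^2$. By deletion,
\[
f_k(A)\ge\delta_k(M)\big(|A|-T_k(A)/M\big)\ge\tfrac12\delta_k(M)|A|,
\]
and (c) follows from (a). \qed

\subsection{Supersaturation in the integers}
Now let $V=[N]$.

(a) Put $M=\lfloor D\rfloor$, $M'=\lfloor D'\rfloor$ and $J=\lceil M/M'\rceil$. The first inequality follows from $r_k(M)\le Jr_k(M')$. If $S\subset[M']$ and $S'\subset[J]$ are $k$-AP free, then so is $S+2M'(S'-1)\subset[2M'J]$. Therefore
\[
\delta_k(M)\ge\tfrac12\delta_k(2M'J)\ge\tfrac14\delta_k(M')\delta_k(J),
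\]
and $\delta_k(J)\gg J^{-1/k}$ by Behrend's bound.

(b) Take a prime $P$ with $2N<P<4N$ and regard $C$ as a subset of $\Z_P$. Its progressions modulo $P$ are progressions in $\Z$. Let $M=\lfloor D\rfloor$ and $Y=\{a+bi:i\in[M]\}$, with $a$ and $b\ne0$ uniformly random in $\Z_P$. The argument above gives \eqref{avg} with $P$ in place of $N$. Since $\delta_k(D)P\le|C|/2$, this proves (b).

(c) Let $M=\lceil D\rceil$, let $S$ be a largest $k$-AP free subset of $[M]$, and put
\[
Y=\bigcup_{a\in S}\Big[\frac a{4M},\frac a{4M}+\frac1{8M}\Big)\subset\mathbb R/\Z.
\]
If $y_1-2y_2+y_3=0$ modulo $1$ with $y_i\in Y$, then the same relation holds in $\mathbb R$, and hence holds for the corresponding elements of $S$. So every progression of length $k$ in $Y$ lies in a single interval. Let $\phi(x)=\theta x+\theta'$, with $\theta,\theta'$ independent and uniform in $\mathbb R/\Z$. The values of $\phi$ at two distinct integers are independent and uniform. Applying deletion to $A\cap\phi^{-1}(Y)$ gives
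\[
f_k(A)\ge\frac{|S|}{8M}|A|-\frac{|S|}{64M^2}T_k(A)\gg\delta_k(D)|A|.
\]
This completes the proof of Lemma \ref{lem:delta}. \qed

\medskip

To apply Theorem \ref{thm:cont}, we need the progressions in (b) to be evenly spread. This can be arranged greedily.

\begin{corollary}\label{cor:step}
There is $\epsilon_0=\epsilon_0(k)>0$ such that the following holds in both settings. Let $1\le D\le N$, and let $C\subset V$ have $|C|\ge16\delta_k(D)N$. Then every $k$-AP free $I\subset C$ has a subset $S$ with
\[
|S|\le k(D/N)^{1/(k-1)}|C|\qquad\text{and}\qquad I\setminus S\subset C_S,
\]
where $C_S\subset C$ depends only on $C,D,S$ and has size at most $(1-\epsilon_0)|C|$.
\end{corollary}

\begin{proof}
Let $\Delta=\lceil N/D\rceil$. Let $H$ be a maximal hypergraph on $C$ whose edges are $k$-APs and whose degrees are at most $\Delta$. If at least half the vertices have degree $\Delta$, then $e(H)\ge|C|\Delta/(2k)$. Otherwise the vertices of smaller degree form a set $C'$ with $|C'|\ge|C|/2$. By maximality every $k$-AP in $C'$ is an edge, so Lemma \ref{lem:delta}(b) gives $e(H)\ge|C|N/(4D)\ge|C|\Delta/8$. In either case $e(H)/v(H)\ge\Delta/(8k)$.

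Two points lie in at most $k^2$ $k$-APs, so $\Delta_\ell(H)\le k^2$ for $\ell\ge2$. With $\tau=\frac12(D/N)^{1/(k-1)}$ we have $\tau^{k-1}\Delta\ge2^{1-k}$. Hence Theorem \ref{thm:cont} applies with $c=2^{k+2}k^3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} via Theorem \ref{thm:random}}

The main step is a weighted count of the $k$-AP free subsets of $V$. As the containers shrink, the bounds on their fingerprints grow geometrically. The whole iteration therefore costs only a constant times its last step.

\begin{lemma}\label{lem:W}
Let $V,\rho,s$ be as in Theorem \ref{thm:random}. For $C\subset V$ put
\[
W(C)=\sum_{\substack{I\subset C\\ I\ k\text{-AP free}}}(e\rho)^{|I|}.
\]
Then $W(V)\le e^{O(s)}$.
\end{lemma}

\begin{proof}
Let $D=\rho^{k-1}N$, so that $1\le D\le N$. For $C\subset V$, define $x=x(C)$ by
\[
|C|=16Kx\,\delta_k(D)N.
\]
Then $\rho|C|=16Kxs$. If $x<1$, we simply use
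\begin{equation}\label{last}
W(C)\le(1+e\rho)^{|C|}\le e^{O(s)}.
\end{equation}

Suppose that $x\ge1$, and put $D'=Dx^{-k}$. By Lemma \ref{lem:delta}(a) we have $1=\delta_k(1)\le KD^{1/k}\delta_k(D)$. Since $|C|\le N$, this gives $x\le D^{1/k}$, so $1\le D'\le D$. The same lemma gives
\[
16\delta_k(D')N\le16Kx\,\delta_k(D)N=|C|.
\]
We may therefore apply Corollary \ref{cor:step} with $D'$. The fingerprints have size at most
\[
b:=k\rho x^{-k/(k-1)}|C|=16Kk\,s\,x^{-1/(k-1)}.
\]
Their total weight is at most
\begin{align*}
\sum_{S\subset C,\ |S|\le b}(e\rho)^{|S|}
&\le x^{2b}(1+e\rho x^{-2})^{|C|}\\
&\le\exp\big(2b\log x+16eKs/x\big)\le\exp\big(O(sx^{-1/k})\big).
\end{align*}
A $k$-AP free set $I\subset C$ is determined by its fingerprint $S$ and the $k$-AP free set $I\setminus S\subset C_S$. Let $C'$ be the container $C_S$ for which $W(C_S)$ is largest. Then
\[
W(C)\le\exp\big(O(sx^{-1/k})\big)\,W(C'),\qquad x(C')\le(1-\epsilon_0)x.
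\]

Start from $C=V$, repeat this step until $x<1$, and finish with \eqref{last}. The values of $x$ at which the step is used are at least $1$, and each is at most $1-\epsilon_0$ times the previous one. So the sum of $x^{-1/k}$ over these values is $O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
By the union bound,
\[
\mathbb P\big(f_k(B)\ge t\big)\le\sum_{\substack{I\ k\text{-AP free}\\ |I|\ge t}}\rho^{|I|}\le e^{-t}W(V).
\]
By Lemma \ref{lem:W}, this is at most $e^{-s}$ when $t$ is a large constant multiple of $s$.

For the lower bound, note that $\rho N\ge N^{1/2}$, so $\rho N/2\le|B|\le2\rho N$ with probability $1-o(1)$. The mean of $T_k(B)$ is at most $\rho^kN^2$. There are $O(N^3)$ pairs of $k$-APs sharing exactly one point, and $O(N^2)$ pairs sharing at least two. Hence
\[
\operatorname{Var}T_k(B)\ll\rho^{2k-1}N^3+\rho^kN^2\ll\frac{(\rho^kN^2)^2}{\rho N}.
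\]
By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{TB}
T_k(B)\le2\rho^kN^2\le4\rho^{k-1}N|B|.
\end{equation}
Parts (c) and (a) of Lemma \ref{lem:delta} now give $f_k(B)\gg s$.
\end{proof}

For later use, observe that Lemma \ref{lem:delta}(a) implies
\begin{equation}\label{slarge}
s\gg\rho N(\rho^{k-1}N)^{-1/k}\ge N^{1-1/(k-1)}\ge N^{1/2}.
\end{equation}

We next remove the longer progressions. From now on $p>k$ in the vector space setting.

\begin{lemma}\label{lem:del}
Let $N$ be large and $\rho=\frac18N^{-1/k}$. With probability at least $0.9$, the random set $B$ has a $(k+1)$-AP free subset $R$ with $\rho N/4\le|R|\le2\rho N$.
\end{lemma}

\begin{proof}
The mean of $T_{k+1}(B)$ is at most $\rho^{k+1}N^2=8^{-k}\rho N$, so $T_{k+1}(B)>\rho N/4$ with probability at most $1/128$. Also $\rho N/2\le|B|\le2\rho N$ with probability $1-o(1)$. Delete a point from each $(k+1)$-AP.
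\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:int}(i)]
Take $\rho=\frac18N^{-1/k}$. Choose $B$ satisfying \eqref{TB} and the conclusions of Theorem \ref{thm:random} and Lemma \ref{lem:del}. Let $A$ be any subset of $R$ with $|A|\gg\rho N$. Then $|A|\approx N^{1-1/k}$ and $\rho^{k-1}N\approx|A|^{1/(k-1)}$. We have $f_k(A)\le f_k(B)$ and $T_k(A)\ll|A|^{1+1/(k-1)}$, so Theorem \ref{thm:random} and Lemma \ref{lem:delta} give
\[
f_k(A)\approx|A|\,\delta_k\big(|A|^{1/(k-1)}\big).
\]
For Theorem \ref{thm:int}(i), take $N=\lceil(32M)^{k/(k-1)}\rceil$ and $|A|=M$. For the first assertion of Theorem \ref{thm:main}, take $k=3$, $V=\F_q^n$ and $A=R$.

It remains to check that $\delta_3(p^j)\ll p^{-c_pj}j^{-1/2}$, a standard refinement of \eqref{EG}. It is proved in \cite{EG} that $f_3(\F_p^j)\le3m_j$, where $m_j$ counts the vectors in $\{0,\dots,p-1\}^j$ with coordinate sum at most $t=(p-1)j/3$. Let $y\in(0,1)$ attain the infimum defining $c_p$. Let $Z$ be a sum of $j$ independent variables, each taking the value $a\in\{0,\dots,p-1\}$ with probability proportional to $y^a$. Then
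\[
m_j=p^{(1-c_p)j}\sum_{a\le t}y^{t-a}\,\mathbb P(Z=a).
\]
By the local limit theorem each probability is $O(j^{-1/2})$. Summing the geometric series completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:many} and \ref{thm:int}(ii)}\label{sec:many}

Over each point of the set $R$ from Lemma \ref{lem:del}, we place an independent random translate of a dense $(k+1)$-AP free set. Random translates over a bounded number of points were used by Fox and Pohoata \cite{FP}. In our construction, the graph of every affine map sees a random set, to which Theorem \ref{thm:random} applies. Averaging over these graphs turns existence into a count.

\begin{proposition}\label{prop:lift}
Let $V$ be as in either setting, with $N$ large and $p>k$. Let $U$ be a finite vector space over $\F_p$ if $V$ is a vector space, and let $U=\Z_P$ for a prime $P>N$ if $V=[N]$. Let $X\subset U$ be $(k+1)$-AP free, with density $\alpha$. Suppose that
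\[
\log|U|\le N^{1/3}\qquad\text{and}\qquad D:=(\alpha/8)^{k-1}N^{1/k}\ge1.
\]
Then there is a $(k+1)$-AP free set $A\subset V\times U$ with $|A|\approx N^{1-1/k}|X|$ such that
\[
T_k(A')\ge|U|\big(|A'|-L_0\,\delta_k(D)|A|\big)\qquad\text{for every }A'\subset A,
\]
where $L_0=O(1)$.
\end{proposition}

\begin{proof}
Let $B\subset V$ be random with density $\rho=\frac18N^{-1/k}$. Independently, choose uniform elements $t_h\in U$ for $h\in V$. Let $\Phi$ be the set of all affine maps $V\to U$; when $V=[N]$ these are the maps $h\mapsto ah+b$ with $a,b\in\Z_P$. A uniformly chosen member of $\Phi$ takes independent uniform values at any two distinct points. Also $\log|\Phi|\ll N^{1/3}\log N$.

For a fixed $\phi\in\Phi$, the set
\[
B_\phi=\{h\in B:\phi(h)\in X+t_h\}
\]
contains each element of $V$ independently with probability $\alpha\rho$, and $(\alpha\rho)^{k-1}N=D$. By Theorem \ref{thm:random} and \eqref{slarge}, the bound
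\begin{equation}\label{sections}
f_k(B_\phi)\ll\alpha\rho N\delta_k(D)
\end{equation}
fails with probability at most $\exp(-cN^{1/2})$, for a constant $c>0$. So we can fix an outcome for which \eqref{sections} holds for all $\phi\in\Phi$, and for which the set $R$ of Lemma \ref{lem:del} exists. Define
\[
A=\bigcup_{h\in R}\{h\}\times(X+t_h).
\]
Then $|A|\approx\alpha\rho N|U|$. A $(k+1)$-AP in $A$ would have constant first coordinate, because $R$ is $(k+1)$-AP free. It would then lie in a translate of $X$, which is impossible.

Given $A'\subset A$, put $A'_\phi=\{h:(h,\phi(h))\in A'\}$. This is a subset of $B_\phi$, so by deletion
\[
T_k(A'_\phi)\ge|A'_\phi|-f_k(B_\phi).
\]
The average of $|A'_\phi|$ over $\phi\in\Phi$ is $|A'|/|U|$. Each $k$-AP in $A'_\phi$ lifts to a $k$-AP in $A'$ lying on the graph of $\phi$, and a given $k$-AP lies on at most a proportion $|U|^{-2}$ of the graphs. Averaging and using \eqref{sections}, we obtain
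\[
\frac{T_k(A')}{|U|^2}\ge\frac{|A'|}{|U|}-O\Big(\frac{\delta_k(D)|A|}{|U|}\Big),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Write $\lambda=\lambda_p$, and define $\eta>0$ by $\sigma=\eta/(1+3\lambda+2\eta)$. Let $u=|U|$ tend to infinity through powers of $p$. Let $X$ be a largest 4-AP free subset of $U$, so that $\alpha=u^{-\lambda+o(1)}$. Apply Proposition \ref{prop:lift} with $k=3$ and a power $N$ of $p$ satisfying $N\approx u^{6\lambda+3\eta}$. Then
\[
D=u^{\eta+o(1)},\qquad|A|=u^{1+3\lambda+2\eta+o(1)}.
\]
In particular the hypotheses hold for large $u$, and
\[
\delta_3(D)=|A|^{-\sigma\kappa_p+o(1)},\qquad u=|A|^{\frac{1-2\sigma}{1+3\lambda}+o(1)}.
\]
For large $u$, every $A'\subset A$ with $|A'|\ge|A|^{1-\sigma\kappa_p+\epsilon}$ therefore has $T_3(A')\ge u|A'|/2$. This gives the theorem.
\end{proof}

Let us also verify the bounds on $\lambda_p$ quoted in the introduction. Consider the set
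\[
\{(x,y,\Nm(x)+\Nm(y)):x\in\F_{p^3},\ y\in\F_{p^2}\},
\]
with both norms taken to $\F_p$. It has density $1/p$ in $\F_p^6$. Its defining cubic would vanish identically on the line through any 4-AP in the set. The coefficients of $t^3$, $t^2$ and $t$ then show in turn that the three components of the difference are zero. Thus $\lambda_p\le1/6$. For the other bound, Behrend's argument shows that the points of $\{0,\dots,(p-1)/2\}^j$ on a sphere form a 3-AP free subset of $\F_p^j$. Some sphere contains at least $(p/2)^j/(p^2j)$ of these points, so $\lambda_p\le\log_p2$.

\begin{proof}[Proof of Theorem \ref{thm:int}(ii)]
Let $P$ be a large prime and $N=\lceil P^{2k\epsilon}\rceil$. A Behrend set in $[1,P/2]$ gives a 3-AP free set $X\subset\Z_P$ of density $P^{-o(1)}$. Proposition \ref{prop:lift} yields $A\subset[N]\times\Z_P$ with
\[
D=P^{2\epsilon+o(1)},\qquad|A|=P^{1+2(k-1)\epsilon+o(1)}.
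\]
For large $P$ we have $D\ge|A|^\epsilon$ and $P\ge|A|^{1-2(k-1)\epsilon}$.

Put $Q=2N+1$, which is less than $P$. Embed $[N]\times\Z_P$ in $\Z_Q\times\Z_P\cong\Z_{PQ}$, and identify the last group with $\{0,\dots,PQ-1\}$. Since $Q>2N$, an integer progression in the image of $A$ comes from a progression in $A$. So the image is $(k+1)$-AP free. Conversely, suppose that the image of a $k$-AP of $A$ lies in one half of the interval. Its second differences are multiples of $PQ$ of absolute value less than $PQ$, so it is an integer $k$-AP.

Let $|A'|\ge L\delta_k(|A|^\epsilon)|A|$, where $L=8L_0$. By Lemma \ref{lem:delta}(a), $L_0\delta_k(D)|A|\le|A'|/4$. One half of the interval contains at least half of $A'$, and Proposition \ref{prop:lift} applied to this part gives at least $P|A'|/4$ integer $k$-APs. Behrend's bound shows that $|A'|\ge|A|^{1-o(1)}$, so this count exceeds $|A|^{2-2k\epsilon}$.
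\end{proof}

\section{The best possible exponent}

For a prime $p\ge5$, let $\gamma_p$ be the supremum of those $\gamma$ for which there are arbitrarily large 4-AP free sets $A$, in vector spaces over $\F_p$, with $f_3(A)\le|A|^{1-\gamma}$. The strongest conceivable form of Theorem \ref{thm:main} is $\gamma_p=\kappa_p$, which would say that forbidding 4-APs costs nothing in the exponent. This turns out to be equivalent to the failure of an exponential bound for 4-AP free sets.

\begin{proposition}\label{prop:gamma}
There is a constant $L_p\ge1$ such that every 4-AP free set $A$ in a vector space over $\F_p$ has $T_3(A)\le|A|^{2-\lambda_p/L_p}$. Moreover,
\[
\max\Big(\frac{\kappa_p}2,\ \frac{\kappa_p-\lambda_p}{1-\lambda_p}\Big)\le\gamma_p\le\kappa_p\Big(1-\frac{\lambda_p}{L_p}\Big).
\]
In particular, $\gamma_p=\kappa_p$ if and only if $f_4(\F_p^n)=p^{n-o(n)}$.
\end{proposition}

We use two known theorems, each for $J\ge2$. Let $E(A)$ count the solutions of $a+b=c+d$ in $A$. The Balog--Szemer\'edi--Gowers theorem (see \cite{TV}) says that if $E(A)\ge|A|^3/J$, then some $A'\subset A$ has $|A'|\ge J^{-O(1)}|A|$ and $|A'+A'|\le J^{O(1)}|A'|$. Gowers, Green, Manners and Tao \cite{GGMT} proved that if $|A'+A'|\le J|A'|$ in a vector space over $\F_p$, then $A'$ is covered by $J^{O_p(1)}$ cosets of a subspace of size at most $|A'|$.

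\begin{proof}
For the first claim we follow the argument given for the integers in \cite{FP}. We may assume that $T_3(A)=|A|^2/J>0$. Here $J\ge2$, since a 3-AP is determined by its endpoints. By Cauchy--Schwarz, $E(A)\ge T_3(A)^2/|A|=|A|^3/J^2$. The two theorems give a coset of size at most $|A|$ containing at least $J^{-L_p}|A|$ points of $A$. By \eqref{rates}, this coset contains at most $|A|^{1-\lambda_p}$ points of $A$. Hence $J\ge|A|^{\lambda_p/L_p}$.

Lemma \ref{lem:delta}(c), with $D=|A|^{1-\lambda_p/L_p}$, now gives the upper bound on $\gamma_p$. Theorem \ref{thm:main} gives $\gamma_p\ge\kappa_p/2$. Finally, if $A$ is a largest 4-AP free subset of $\F_p^n$, then
\[
f_3(A)\le p^{n(1-\kappa_p)}=|A|^{(1-\kappa_p)/(1-\lambda_p)+o(1)},
\]
which gives the other lower bound.
\end{proof}

The first claim also shows that some dependence on $\lambda_p$ in Theorem \ref{thm:many} is necessary.

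\section{Concluding remarks}\label{sec:conc}

By Lemma \ref{lem:delta}(c), every set $A$ in characteristic $p$ with $T_3(A)\ll|A|^{3/2}$ satisfies
\[
f_3(A)\gg|A|\,\delta_3(|A|^{1/2})=|A|^{1-\kappa_p/2-o(1)}.
\]
So Theorem \ref{thm:main} is optimal, up to a constant factor, among all sets with this few progressions. The random sets of \cite{PR} are of this kind with high probability. For prime $q$, they could therefore attain the printed saving $1/(2(C_q-2))=c_q/(2(1-c_q))$ only if $\kappa_q>c_q$, that is, only if the exponent in \eqref{EG} can be improved.

We have not been able to decide whether $\gamma_p>\kappa_p/2$. Sets witnessing this would need at least $|A|^{3/2+\epsilon}$ three-term progressions, for some fixed $\epsilon>0$. For small $\sigma$, the sets of Theorem \ref{thm:many} have that many in all their large subsets. However, they project onto the much smaller set $R$, and when $X$ has a large 3-AP free subset one can combine it with a 3-AP free subset of $R$. It would be interesting to find a construction with as many progressions and no such projection.

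\begin{thebibliography}{99}

\bibitem{BLS} J. Balogh, H. Liu and M. Sharifzadeh, \emph{The number of subsets of integers with no $k$-term arithmetic progression}, Int. Math. Res. Not. (2017), 6168--6186.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA 32 (1946), 331--332.

\bibitem{BCC} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin and C. Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. 2017:3.

\bibitem{CG} D. Conlon and W. T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016), 367--454.

\bibitem{CLP} E. Croot, V. F. Lev and P. P. Pach, \emph{Progression-free sets in $\Z_4^n$ are exponentially small}, Ann. of Math. 185 (2017), 331--337.

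\bibitem{EG} J. S. Ellenberg and D. Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. 185 (2017), 339--343.

\bibitem{FP} J. Fox and C. Pohoata, \emph{Sets without $k$-term progressions can have many shorter progressions}, arXiv:1908.09905.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{GW} B. Green and J. Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, in Additive Number Theory, Springer, 2010, 141--144.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, FOCS 2023.

\bibitem{KLR} Y. Kohayakawa, T. \L uczak and V. R\"odl, \emph{Arithmetic progressions of length three in subsets of a random set}, Acta Arith. 75 (1996), 133--163.

\bibitem{MOR} P. Morris, M. Ortega and J. Ru\'e, \emph{Counting subsets of integers free of arithmetic configurations}, arXiv:2607.17746.

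\bibitem{MS} R. Morris and D. Saxton, \emph{The number of $C_{2\ell}$-free graphs}, Adv. Math. 298 (2016), 534--580.

\bibitem{PR} C. Pohoata and O. Roche-Newton, \emph{Four-term progression free sets with three-term progressions in all large subsets}, Random Structures Algorithms 60 (2022), 749--770; arXiv:1905.08457.

\bibitem{Ra} R. Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\bibitem{Sch} M. Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. 184 (2016), 333--365.

\bibitem{S} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{V} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

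\end{thebibliography}

\end{document}
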